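\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Dol}{\mathrm{Dol}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Flat bundles with vanishing Higgs field]
{Flat bundles with vanishing Higgs field over compact and open K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


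\begin{abstract}
We determine all representations of the fundamental group of a compact K\"ahler manifold whose Higgs field under Simpson's correspondence is zero. They are those which have unitary semisimplification and annihilate an explicit ideal $\bar I$ defined by mixed Hodge theory. The unipotent case is a theorem of S.~Lekaus.

We prove the criterion also on the complement of a normal crossing divisor, without any rationality condition on the local monodromy. There the ideal has to be formed with the weight filtration.

Finally, the powers of $\bar I$ split the Hodge filtration. This gives a formula for the Higgs bundle of every representation with unitary semisimplification.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold and $\Gamma=\pi_1(X,x)$. To every flat bundle $(V,\nabla)$ on $X$, semisimple or not, C.~Simpson \cite{si} attaches a Higgs bundle $(E,\theta)$. Here $E$ is a holomorphic bundle and $\theta$ is a holomorphic $\End(E)$-valued 1-form with $\theta\wedge\theta=0$. We ask how the vanishing of $\theta$ can be read off from the monodromy $\rho:\C\Gamma\to\End(V_x)$.

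For semisimple $\rho$ the condition is that $\rho$ be unitary. For unipotent $\rho$, let $J$ be the augmentation ideal and choose $s$ with $\rho(J^{s+1})=0$. In the mixed Hodge structure of Morgan and Hain on $\C\Gamma/J^{s+1}$ (\cite{morgan}, \cite{hain2}), put
\begin{equation}\label{ideals}
I=\sum_{l\ge1}J^l\cap F^{1-l},\qquad \bar I=\sum_{l\ge1}J^l\cap \bar F^{1-l}.
\end{equation}

\begin{thm}[Hain \cite{hain0}, Lekaus \cite{le}]\label{old}
Let $\rho$ be unipotent. Then $E$ is trivial exactly when $\rho(I)=0$ (Hain), and $\theta=0$ exactly when $\rho(\bar I)=0$ (Lekaus).
\end{thm}

We remove from Lekaus' theorem both the unipotence of $\rho$ and the compactness of $X$.

Let $\rho$ be arbitrary and let $\sigma$ be its semisimplification. From now on we put
\[
J=\ker\big(\sigma:\C\Gamma\to\End(V_x)\big),\qquad \Lambda=\C\Gamma/J^{s+1},
\]
where $s$ is any integer with $\rho(J^{s+1})=0$, for instance $s=\operatorname{rk}V-1$. If $\sigma$ is unitary, iterated integrals with unitary coefficients define filtrations $F$ and $\bar F$ on $\Lambda$, by counting the forms of type $(1,0)$ and $(0,1)$ respectively (Section \ref{hodge}). So (\ref{ideals}) makes sense in $\Lambda$.

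\begin{thm}\label{compact}
Let $(V,\nabla)$ be any flat bundle on a compact K\"ahler manifold. Its Higgs field is zero if and only if $\sigma$ is unitary and $\rho(\bar I)=0$. The last condition is equivalent to $\rho(J\cap\bar F^0)=0$.
\end{thm}

Now let $X=Y\setminus Z$, where $Y$ is a connected compact K\"ahler manifold and $Z$ is a simple normal crossing divisor, possibly empty. By resolution of singularities this covers all Zariski open subsets of compact K\"ahler manifolds. We show in Section \ref{corr} that Simpson's construction carries over to flat bundles on $X$ with unitary semisimplification. It produces a parabolic bundle $E$ with a logarithmic Higgs field $\theta$.

Let $K\subset\Lambda$ be the ideal generated by the nilpotent parts, in the Jordan decomposition, of the loops around the components of $Z$. Give $J$ the weight $1$ and $K$ the weight $2$. Let $W_0=\Lambda$, and let $W_{-l}$ be the sum of all products of copies of $J$ and $K$ of total weight at least $l$. We keep the definition of $I$, but we put
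\begin{equation}\label{Ibar}
\bar I=\sum_{l\ge1}W_{-l}\cap\bar F^{1-l}.
\end{equation}
For $Z=\emptyset$ we have $W_{-l}=J^l$, so this agrees with (\ref{ideals}). In general (\ref{ideals}) would give a false criterion, already for $X=\C^*$ (Example \ref{examples}). Our main result is the following.

\begin{thm}\label{main}
Let $(V,\nabla)$ be a flat bundle on $X=Y\setminus Z$ with unitary semisimplification, and let $(E,\theta)$ be its Higgs bundle.
\begin{enumerate}
\item $\theta=0$ if and only if $\rho(\bar I)=0$. Equivalently, $\rho(J\cap\bar F^0)=0$ and the local monodromies around $Z$ are diagonalizable.
\item For $m\ge1$, one has $\rho(\bar I^m)=0$ if and only if $V$ has a filtration $0=V_0\subset\dots\subset V_m=V$ by flat subbundles whose graded pieces have zero Higgs field.
\item $E$ is isomorphic, as a parabolic bundle, to a unitary flat bundle if and only if $\rho(I)=0$.
\end{enumerate}
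\end{thm}

On an open manifold we do not construct a Higgs bundle when $\sigma$ is not unitary. This loses nothing for the vanishing problem. A harmonic bundle with zero Higgs field is unitary, so such a flat bundle has non-zero Higgs field under any exact extension of the correspondence given by harmonic metrics.

The ideal $\bar I$ also determines the Higgs field when it does not vanish. Let $\cP$ be the flat bundle whose monodromy is the left regular representation of $\Lambda$. It is a right $\Lambda$-module. Its fibre at $y$ is spanned by the paths from $x$ to $y$, so iterated integrals define a filtration $F$ on it too.

\begin{thm}\label{formula}
Under the assumptions of Theorem \ref{main},
\[
\Lambda=\bigoplus_{p\ge0}F^{-p}\cap\bar I^{p}
\]
is a grading of the algebra $\Lambda$ which splits $F$. If we use it to identify $\Lambda$ with $\Gr_F\Lambda$, then over $X$
\[
(E,\theta)\cong(\Gr_F\cP,\Gr_F\nabla)\otimes_\Lambda V_x .
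\]
\end{thm}

We use several ideas from earlier work. The description of the correspondence by a $\partial$-closed form is due to Simpson and Corlette \cite[\S3]{si}, and it is the basis of \cite{le}. For compact $X$, Deng \cite{deng} gave an explicit construction of the flat connection attached to $(E,0)$. Letting the rescaling of $\theta$ act on completions of $\Gamma$, and comparing this action with the Hodge filtration, goes back to \cite[\S6]{si}. Mixed Hodge structures on relative completions were constructed by Hain \cite{hain3} and by Pridham \cite{pr}, who also relates formality to their splittings. We construct the one we need directly, but claim no novelty for its existence. The grading in Theorem \ref{formula} comes from Deligne's splitting (Remark \ref{deligne}), from which Pearlstein \cite{pe} obtains a Higgs structure on any variation of mixed Hodge structure. Using the twistor form of this splitting and \cite{bbt}, Tran \cite{tran} has constructed a non-semisimple correspondence on open curves in the case of nilpotent residues. We do not compare that functor with ours.

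Sections \ref{forms} and \ref{corr} set up the correspondence. A reader interested only in compact manifolds may skip Section \ref{forms}, whose lemmas are then classical. Section \ref{grading} constructs a grading of $\Lambda$, and Section \ref{hodge} compares it with the Hodge filtration. Section \ref{J2} treats representations annihilated by $J^2$, and Section \ref{general} deduces the theorems.

\section{Differential forms with values in a unitary flat bundle}\label{forms}

Let $X=Y\setminus Z$ be as above, of dimension $n$. The connection of a unitary flat bundle $U$ on $X$ is always written $D=\partial+\dbar$, and \emph{parallel} always refers to $D$.

Take a coordinate polydisc of $Y$ in which $Z=\{z_1\cdots z_k=0\}$. Put $\zeta_i=dz_i/z_i$ for $i\le k$ and $\zeta_i=dz_i$ for $i>k$. Let $\delta_i$ be the dual vector fields. The $\delta_i$ and $\bar\delta_i$ act on sections of $U$ through $D$, and they commute.

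In this chart $U$ is a sum of flat line bundles, each with a multivalued parallel section $e$ of norm one. Holomorphic sections are Laurent series in the single-valued monomials $z^be$, where $b_1,\dots,b_k$ are real. Such a section is locally bounded on $Y$ if and only if all exponents that occur are $\ge0$. The locally bounded holomorphic sections form Deligne's extension $\mathcal U$, whose residues have eigenvalues in $[0,1)$.

Write a $C^\infty$-form with values in $U$ as $\omega=\sum f_{\mu\nu}\,\zeta_\mu\wedge\bar\zeta_\nu$. We say $\omega\in\cB$ if all derivatives $\delta^a\bar\delta^bf_{\mu\nu}$, of order $\ge0$, are locally bounded on $Y$. For $i\le k$ we say $\omega\in\cN_i$ if each of them is locally $O(|z_i|^\epsilon)$ for some $\epsilon>0$. For $i>k$ we put $\cN_i=\cB$.

\begin{defn}
A form $\omega\in\cB$ is \emph{admissible} if $f_{\mu\nu}\in\cN_i$ for $i\in\nu$, and $\bar\delta_if_{\mu\nu}\in\cN_i$ for all $i$. We denote by $\cA^{p,q}(U)$ the sheaf on $Y$ of admissible $(p,q)$-forms, and by $A^{p,q}(U)$ its space of global sections.
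\end{defn}

Equivalently, the contractions of $\omega$ and $D\omega$ with $\bar\delta_i$ lie in $\cN_i$. This does not depend on the coordinates, since for $i\le k$ the field $\delta_i$ is well defined up to $z_i$ times a logarithmic vector field. Admissible forms are preserved by $\partial$, $\dbar$, products and parallel bundle maps. Smooth functions on $Y$ are admissible, so the sheaves are fine. The sections of $\Omega^p_Y(\log Z)\otimes\mathcal U$ are admissible.

We say that a logarithmic form $\sum f_i\zeta_i\in\Omega^1_Y(\log Z)\otimes\mathcal U$ is \emph{of the first kind} if, for $i\le k$, every monomial $z^be$ in $f_i$ has $b_i>0$. The series expansions show that the $\partial$-closed admissible $(0,1)$-forms are exactly the complex conjugates of the forms of the first kind with values in $\bar U$.

\begin{lem}\label{poincare}
The complex $(\cA^{p,\bullet}(U),\dbar)$ is a resolution of $\Omega^p_Y(\log Z)\otimes\mathcal U$. The inclusion of $(A^\bullet(U),D)$ into the $C^\infty$ de Rham complex of $U$ on $X$ is a quasi-isomorphism.
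\end{lem}

\begin{proof}
For the first assertion we work near the centre of a chart, and we may assume $p=0$ and $\operatorname{rk}U=1$. Choose the frame $v=z_1^{a_1}\cdots z_k^{a_k}e$ with $a_i\in(0,1]$. Let $\chi(z_i)$ be a cut-off function equal to $1$ near $0$. For $i\le k$ and $f=\phi v\in\cN_i$ put
\[
T_if=\frac v\pi\int_\C(\chi\phi)(z_1,\dots,tz_i,\dots,z_n)\,\frac{d\lambda(t)}{\bar t\,(1-t)},
\]
where $\lambda$ is Lebesgue measure. This is $v$ times the Cauchy transform of $\chi\phi/\bar z_i$ in the variable $z_i$. If $|f|\le C|z_i|^\epsilon$ with $0<\epsilon<a_i$, then
\[
|T_if|\le C|z_i|^\epsilon\int_\C\frac{|t|^{\epsilon-a_i-1}}{|1-t|}\,d\lambda(t),
\]
and the integral is finite. The operators $\delta_j,\bar\delta_j$ commute with the dilations of $z_i$, so they pass under the integral sign and the same estimate applies to all derivatives. A further factor $|z_j|^\epsilon$ with $j\ne i$ is carried along unchanged. Hence, near the centre,
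\[
\bar\delta_iT_if=f,\qquad T_i(\cN_i\cap\cN_j)\subset\cN_i\cap\cN_j\ \text{ for all }j,\qquad \bar\delta_jT_i=T_i\bar\delta_j\ \text{ for }j\neq i.
\]
For $i>k$ the ordinary Cauchy transform of $\chi f$ gives an operator $T_i$ with the same properties.

Now let $\omega=\bar\zeta_i\wedge\alpha+\beta$ be admissible and $\dbar$-closed, where $\alpha$ and $\beta$ involve only $\bar\zeta_1,\dots,\bar\zeta_{i-1}$. The coefficients of $\alpha$ lie in $\cN_i$ and are killed by $\bar\delta_j$ for $j>i$. By the properties above, $T_i\alpha$ is admissible and $\omega-\dbar T_i\alpha$ involves only $\bar\zeta_1,\dots,\bar\zeta_{i-1}$. Induction on $i$ proves exactness.

Thus $\cA^\bullet(U)$ is a fine resolution of the logarithmic de Rham complex of $\mathcal U$. That complex computes the cohomology of the local system on $X$, because no eigenvalue of a residue is a positive integer \cite[II, 6.10]{de1}.
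\end{proof}

The next lemma replaces the $\partial\dbar$-lemma. Related logarithmic statements are in \cite{lrw} and \cite{cao}. The second half of the proof follows the $L^2$-method of Zucker \cite{zu} and Timmerscheidt \cite{ti}.

\begin{lem}\label{ddbar}
\begin{enumerate}
\item If $f\in A^0(U)$ and $\partial\dbar f=0$, then $Df=0$.
\item If $\omega\in A^1(U)$ and $\partial\dbar\omega=0$, then $\partial(\omega-\dbar f)=0$ for some $f\in A^0(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first prove a claim: if $\alpha\in\cB$ is a global form of type $(r,0)$ with $r\le1$, and $\phi=\partial\alpha$ is holomorphic, then $\phi=0$.

We use a K\"ahler metric of $Y$. By the K\"ahler identities $\partial^*\phi=0$. Let $\psi=-\log\|s_Z\|^2$, where $s_Z$ is the canonical section of $\mathcal O_Y(Z)$ and the norm is smooth. Put $\chi_c=\chi(\psi/c)$, where $\chi$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Then $\chi_c$ has compact support in $X$, and $(\partial(\chi_c^2\alpha),\phi)=0$ gives
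\begin{equation}\label{cutoff}
\|\chi_c\phi\|^2=-2(\partial\chi_c\wedge\alpha,\chi_c\phi).
\end{equation}
The form $\partial\chi_c\wedge\alpha$ is a combination of the $\zeta_\mu$ with $|\mu|\le2$, with coefficients $O(1/c)$. On its support $|z_i|\ge\mathrm{const}\cdot e^{-c}$ for $i\le k$, so the integral of $|\zeta_\mu|^2$ over the support is $O(c^2)$. Hence $\|\partial\chi_c\wedge\alpha\|\le C$ as $c\to\infty$. By (\ref{cutoff}), $\phi$ is square integrable. Using (\ref{cutoff}) again, $\|\chi_c\phi\|^2\le2C\|\phi\|_{L^2(\psi\ge c)}\to0$. This proves the claim.

As $\cB$ is stable under conjugation, the conjugate claim also holds. Together they give (1). In (2), they give $\partial\omega^{1,0}=0$ and $\dbar\beta=0$ for $\beta=\omega^{0,1}$.

Now give $X$ a complete K\"ahler metric of Poincar\'e type \cite[\S3]{zu}. In a chart it is equivalent to
\[
\sum_{i\le k}\frac{|\zeta_i|^2}{\log^2|z_i|}+\sum_{i>k}|\zeta_i|^2 .
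\]
The volume is finite and $\beta$ is square integrable. For this model metric the monomials $z^be$ are orthogonal. Such a monomial is square integrable if and only if $b\ge0$, and $z^be\,\zeta_i$ with $i\le k$ is so if and only if in addition $b_i>0$. Thus square integrable holomorphic 1-forms are of the first kind.

By $L^2$ Hodge theory on a complete K\"ahler manifold, $\beta=h+\lim\dbar f_j$, where $h$ is square integrable, $\partial h=\dbar h=0$, and the $f_j$ have compact support. The form $h$ is admissible, since $\bar h$ is of the first kind. For compactly supported sections $\|\partial g\|=\|\dbar g\|$, so $Df_j$ converges in $L^2$. The limit pairs to zero with all closed compactly supported forms. By Poincar\'e duality it equals $Df$ for a distribution $f$, and $f$ is smooth because $\dbar f=\beta-h$.

It remains to see that $f$ is admissible. Locally, Lemma \ref{poincare} gives an admissible $f'$ such that $g=f-f'$ is holomorphic. For $i\le k$, the section $\delta_if$ is square integrable and $\delta_if'$ is bounded. So $\delta_ig$ is square integrable, and $g$ contains no monomial with $b_i<0$. Hence $g$ is locally bounded, and therefore admissible.
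\end{proof}

\section{Correspondence between flat bundles and logarithmic Higgs bundles}\label{corr}

We call $\alpha\in A^1(\End U)$ \emph{nilpotent} if it is strictly upper triangular for some parallel decomposition $U=U^1\oplus\dots\oplus U^r$. For $t\in\C$ we write
\[
\alpha_t=t\alpha^{1,0}+\alpha^{0,1}.
\]

\begin{defn}
A \emph{pair} $(U,\eta)$ consists of a unitary flat bundle $U$ and a nilpotent $\eta\in A^1(\End U)$ with
\begin{equation}\label{pair}
\partial\eta=0,\qquad\dbar\eta+\eta\wedge\eta=0.
\end{equation}
A morphism of pairs is a parallel bundle map which intertwines the forms.
\end{defn}

By Lemma \ref{ddbar}(1), the space $\dbar A^0(U)$ has a complement $C^{0,1}(U)$ in $A^{0,1}(U)$ which contains all $\partial$-closed forms. We choose one for a representative $L$ of each isomorphism class of irreducible unitary flat bundles, and extend the choice through $U=\bigoplus_LL\otimes\Hom_D(L,U)$. Put
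\[
C(U)=A^{1,0}(U)\oplus C^{0,1}(U).
\]
These spaces are preserved by parallel maps, and they contain all $\partial$-closed admissible 1-forms.

\begin{lem}\label{rigid}
Let $\alpha\in C(\End U)$ be nilpotent. The connection $D+\alpha$ need not be flat.
\begin{enumerate}
\item A $C^\infty$-section killed by $D+\alpha$ is parallel. So is an admissible section killed by $\dbar+\alpha$.
\item A subbundle preserved by $D+\alpha$ is parallel, and it is preserved by every $\alpha_t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $f$ is admissible and $\dbar f\in C(U)$, then $\dbar f=0$, so $f$ is parallel by Lemma \ref{ddbar}(1). The same conclusion holds if $f$ is only smooth and $Df\in C(U)$. Indeed, by Lemma \ref{poincare} such an $f$ differs from an admissible section by a parallel one, so it is admissible.

Let $g=\sum g_j$ be the given section, with $g_j$ in $U^j$, and suppose that $g_i$ is parallel for $i>j$. Then $Dg_j$, respectively $\dbar g_j$, equals $-\sum_{i>j}\alpha_{ji}g_i\in C(U^j)$. So $g_j$ is parallel, and we conclude by descending induction.

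(2) The forms induced by $\alpha$ on exterior powers of $U$ satisfy the same hypotheses. So, to prove that the subbundle $M$ is parallel, we may assume that it has rank one. Let $j$ be minimal with $M\subset U^1\oplus\dots\oplus U^j$. The projection $(M,D+\alpha)\to(U^j,D)$ is horizontal and non-zero, hence an isomorphism onto a parallel subbundle $L$. Its inverse is a section of $\Hom(L,U)$ killed by $D+\alpha$. By (1) this section is parallel, and so is its image $M$. A subbundle preserved by both $D$ and $D+\alpha$ is preserved by $\alpha$, hence by $\alpha^{1,0}$ and $\alpha^{0,1}$.
\end{proof}

Let $\cC_\DR$ be the category of flat bundles on $X$ with unitary semisimplification.

By a \emph{parabolic bundle} we mean a holomorphic bundle on $X$ with a hermitian norm which, near every point of $Y$, is isomorphic to a locally defined unitary flat bundle by a bounded holomorphic map with bounded inverse. Morphisms are bounded holomorphic maps. Filtering sections by their order of growth translates this into the usual notion of a locally abelian parabolic bundle. A Higgs field is \emph{logarithmic} if its coefficients with respect to the $\zeta_i$ are locally bounded. Extensions are required to split locally on $Y$ as sequences of parabolic bundles. Let $\cC_\Dol$ be the category of parabolic bundles with logarithmic Higgs field which are successive extensions of objects $(U,0)$, with $U$ unitary flat on $X$.

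\begin{prop}\label{equiv}
The functors $(U,\eta)\mapsto(U,D+\eta)$ and $(U,\eta)\mapsto(U,\dbar+\eta)$ are equivalences from the category of pairs to $\cC_\DR$ and to $\cC_\Dol$. In the second case the holomorphic structure is $\dbar+\eta^{0,1}$ and the Higgs field is $\theta=\eta^{1,0}$.
\end{prop}

\begin{proof}
Both operators have square zero by (\ref{pair}). By Lemma \ref{poincare} and induction on the number of blocks, there is locally on $Y$ an admissible unipotent triangular gauge transformation carrying $\dbar+\eta^{0,1}$ to $\dbar$. So $(U,\dbar+\eta)$ lies in $\cC_\Dol$, and bounded holomorphic maps between such objects are admissible.

Full faithfulness now follows from Lemma \ref{rigid}(1), applied to $\Hom(U,U')$ and the nilpotent $\partial$-closed form $g\mapsto\eta'g-g\eta$.

We prove essential surjectivity by induction on the rank. A non-zero object of either category is then an extension of a unitary flat bundle $U''$ by the image of a pair $(U',\eta')$. Let $d$ denote $D+\eta'$, respectively $\dbar+\eta'$, acting on $A^\bullet(\Hom(U'',U'))$. The object is given by
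\[
U=U'\oplus U'',\qquad\eta=\begin{pmatrix}\eta'&\omega\\0&0\end{pmatrix},
\]
for some admissible 1-form $\omega$ with $d\omega=0$. For $\cC_\DR$ this holds because our complex computes the cohomology on $X$, by Lemma \ref{poincare} and the five lemma. For $\cC_\Dol$, glue local bounded holomorphic splittings by a partition of unity on $Y$. The differences of these splittings, and their composites with $\theta$, are admissible by the first paragraph, hence so is $\omega$. In both cases we may change $\omega$ by $df$ with $f$ admissible.

Let $\omega_j$ be the components of $\omega$ in the blocks of $U'$, and suppose that $\partial\omega_i=0$ for $i>j$. Applying $\partial$ to the $j$-th component of $d\omega=0$ gives $\partial\dbar\omega_j=0$. By Lemma \ref{ddbar}(2) there is an admissible $f$ with values in the $j$-th block such that $\partial(\omega_j-\dbar f)=0$. Replacing $\omega$ by $\omega-df$ makes $\omega_j$ $\partial$-closed and does not change $\omega_i$ for $i>j$. After finitely many steps $\partial\omega=0$, and $(U,\eta)$ is a pair.
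\end{proof}

We call $(U,\dbar+\eta)$ the Higgs bundle of $(U,D+\eta)$. Note that $(U,D)$ is the semisimplification of $(U,D+\eta)$. So, by full faithfulness,
\begin{equation}\label{ss}
(U,D+\eta)\text{ is semisimple}\iff\eta=0.
\end{equation}

\begin{rem}\label{simpson}
For $Z=\emptyset$, Simpson's correspondence is described as follows (\cite[\S3]{si}, \cite[Remark 2.5]{le}). Every flat bundle can be written as $(U,D+\eta)$, where $U$ is a harmonic bundle with operators $D=D'+D''$ and $D''=\dbar+\theta_U$, and where $\eta$ is nilpotent with $D'\eta=0$ and $D''\eta+\eta\wedge\eta=0$. Its Higgs bundle is $(U,D''+\eta)$. For unitary $U$ we have $D'=\partial$ and $D''=\dbar$, so this is the functor defined above.
\end{rem}

\section{Representations with unitary semisimplification}\label{grading}

Fix a unitary representation $\sigma$ and $s\ge0$. Let $J$ and $\Lambda$ be as in the introduction; the image of $J$ in $\Lambda$ is also written $J$. As $\Gamma$ is finitely generated, $\Lambda$ has finite dimension, and $J$ is its radical. All modules are finite-dimensional. Paths are composed from right to left, so that monodromy is a left action.

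Write $\rho_\eta$ for the monodromy of $D+\eta$ on $U_x$. By Proposition \ref{equiv}, the category of $\Lambda$-modules is equivalent to that of the pairs with $\rho_\eta(J^{s+1})=0$. We call these \emph{$\Lambda$-pairs}.

\begin{prop}\label{grad}
There is a unique algebra grading $\Lambda=\bigoplus_{p\ge0}\Lambda_p$ such that
\[
\rho_{\eta_t}(a)=\sum_pt^p\rho_\eta(a_p)
\]
for all $\Lambda$-pairs, all $t\in\C$ and all $a=\sum a_p\in\Lambda$. With $\Lambda_+=\bigoplus_{p>0}\Lambda_p$ and $J_0=J\cap\Lambda_0$, we have $J=J_0\oplus\Lambda_+$ and
\[
\eta^{1,0}=0\iff\rho_\eta(\Lambda_+)=0,\qquad\eta^{0,1}=0\iff\rho_\eta(J_0)=0.
\]
\end{prop}

\begin{proof}
Separating (\ref{pair}) into types shows that $(U,\eta_t)$ is again a pair. The submodules $J^jU_x$ define parallel subbundles, by Lemma \ref{rigid}(2). By (\ref{ss}), $\eta$ induces zero on their successive quotients. The same is then true of $\eta_t$, so $(U,\eta_t)$ is a $\Lambda$-pair.

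For $a\in\Lambda$, the operator $\rho_{\eta_t}(a)$ on $U_x$ is natural in $(U,\eta)$. The natural endomorphisms of the forgetful functor on $\Lambda$-modules are the elements of $\Lambda$. Hence $\rho_{\eta_t}=\rho_\eta\circ h_t$ for a unique algebra endomorphism $h_t$ of $\Lambda$, independent of the pair. We have $h_1=\mathrm{id}$ and $h_th_{t'}=h_{tt'}$. Since $\eta_t$ is strictly triangular, its monodromy is polynomial in $t$; see (\ref{chen}) below. So $h_t$ is polynomial in $t$, and its coefficients are the projections of a grading.

From $\sigma\circ h_t=\sigma$ we get $\Lambda_+\subset J$. The condition $\rho_\eta(\Lambda_+)=0$ means $\rho_\eta=\rho_{\eta_0}$. By full faithfulness this holds if and only if the identity of $U$ is a morphism $(U,\eta)\to(U,\eta_0)$, that is, $\eta^{1,0}=0$. The condition $\rho_\eta(J_0)=0$ means $\rho_{\eta_0}(J)=0$. By (\ref{ss}) this is equivalent to the vanishing of $\eta_0=\eta^{0,1}$.
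\end{proof}

A module is annihilated by $K$ if and only if its local monodromies are diagonalizable. In particular $K\subset J$.

\begin{lem}\label{residue}
The ideal $K$ is generated by elements of $\Lambda_1$. If $(U,\eta)$ is a $\Lambda$-pair with $\rho_\eta(K)=0$ and $\dbar\eta^{1,0}=0$, then $\eta^{1,0}$ is of the first kind.
\end{lem}

\begin{proof}
Take a small coordinate disc transversal to $Z$ at a smooth point. On it, write $\eta=f\,dz/z+g\,d\bar z/\bar z$. Then $g$ and $\bar\delta f$ lie in $\cN_1$. With $T_1$ as in Lemma \ref{poincare}, the section $f-T_1\bar\delta f$ is bounded and holomorphic near $0$. Hence
\[
f=R+O(|z|^\epsilon)
\]
for a unique parallel endomorphism $R$ of $U$ over the punctured disc. It is nilpotent, and it commutes with the unitary local monodromy $S$ of $D$.

We claim that the local monodromy $M$ of $D+\eta$ is diagonalizable if and only if $R=0$. Identify the fibres over the positive real axis by means of $D$. The transport $M_r$ of $D+\eta$ around $|z|=r$ is conjugate to $M$, and
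\[
\lim_{r\to0}M_r=S\exp(-2\pi iR).
\]
If $M$ is diagonalizable, its conjugacy class is closed. So the limit is diagonalizable and $R=0$. If $R=0$, then $\eta$ is $O(r^{\epsilon-1})\,dr$ along the real axis. The radial transport then converges to an invertible matrix, which conjugates $M$ into $S$. This proves the claim.

Fix one disc for each component $Z_i$ of $Z$, and move $R$ to $U_x$ by $D$ along a fixed path. The resulting operator is natural in the pair, and it is multiplied by $t$ when $\eta$ is replaced by $\eta_t$. So it equals $\rho_\eta(R_i)$ for an element $R_i\in\Lambda_1$. By the claim, $K$ and the ideal generated by the $R_i$ annihilate the same modules. Hence they are equal.

In the last assertion, $\eta^{1,0}=\sum f_i\zeta_i$ is a holomorphic logarithmic form, and $R=0$ on every transversal disc. So for $i\le k$ no monomial with $b_i=0$ occurs in $f_i$.
\end{proof}

\section{Iterated integrals and the Hodge filtration on $\Lambda$}\label{hodge}

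Let $y\in X$. A \emph{word} of length $l\ge0$ consists of unitary flat bundles $U_0,\dots,U_l$, a vector $u\in U_{0,x}$, a linear form $\xi$ on $U_{l,y}$, and \emph{letters} $\omega_j\in A^1(\Hom(U_{j-1},U_j))$, each of type $(1,0)$ or $(0,1)$. Its \emph{degree} is the number of letters of type $(1,0)$. We regard it as a function of piecewise smooth paths $\gamma$ from $x$ to $y$:
\[
\int_\gamma\xi\,\omega_l\cdots\omega_1u=\int_{0\le t_1\le\dots\le t_l\le1}\xi\,\omega_l(\dot\gamma(t_l))\cdots\omega_1(\dot\gamma(t_1))\,u\;dt_1\cdots dt_l,
\]
where all bundles are trivialized along $\gamma$ by $D$. These are the iterated integrals of Chen \cite{chen}, with local coefficients as in \cite{hain3}. For nilpotent $\alpha$, the transport $\tau_\alpha$ of $D+\alpha$ is given by the finite sum
\begin{equation}\label{chen}
\xi(\tau_\alpha(\gamma)u)=\sum_{l\ge0}(-1)^l\int_\gamma\xi\,\underbrace{\alpha\cdots\alpha}_{l}\,u .
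\end{equation}

Let $(\cP,\eta)$ be the pair of the left regular representation, so that $\cP_x=\Lambda$. A path $\gamma$ from $x$ to $y$ has a class $[\gamma]=\tau_\eta(\gamma)1\in\cP_y$. In this way $\cP_y$ is the vector space on the homotopy classes of such paths, modulo its product with $J^{s+1}$. So linear forms on $\cP_y$ are functions of paths.

\begin{defn}
Let $F^p\cP_y^*$ be the space of linear forms which, as functions of paths, are sums of words of degree at least $p$. Let $F^{-p}\cP_y$ be the annihilator of $F^{p+1}\cP_y^*$. For $y=x$ this defines $F$ on $\Lambda$.

Complex conjugation of $\C\Gamma$ maps $\Lambda$ onto the algebra $\bar\Lambda$ belonging to $\bar\sigma$. We define $\bar F$ on $\Lambda$ as the conjugate of $F$ on $\bar\Lambda$.
\end{defn}

The map $h_t$ is a homomorphism from the module $(\Lambda,\rho_\eta)$ to the module $(\Lambda,\rho_{\eta_t})$. It therefore extends to a parallel endomorphism of $\cP$ with $h_t\eta=\eta_th_t$. So the grading of $\Lambda$ extends to a parallel grading $\cP=\bigoplus\cP_j$, for which
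\begin{equation}\label{degrees}
\eta^{1,0}\text{ has degree }1,\qquad\eta^{0,1}\text{ has degree }0.
\end{equation}

\begin{prop}\label{F}
We have $F^{-p}\cP_y=\bigoplus_{j\le p}\cP_{j,y}$. In particular $F^{-p}\Lambda=\bigoplus_{j\le p}\Lambda_j$.
\end{prop}

\begin{proof}
Call a word \emph{reduced} if its letters lie in the spaces $C(\cdot)$ of Section \ref{corr}.

\emph{Step 1. A word of degree $\ge p$ is a sum of reduced words of degree $\ge p$.} We use induction on the length, and then on the number of letters outside $C$. Such a letter has type $(0,1)$, and it can be written as
\[
c+\dbar f=c-\partial f+Df,\qquad c\in C^{0,1},\ f\in A^0 .
\]
The terms $c$ and $-\partial f$ give words of degree $\ge p$ with fewer letters outside $C$. For the last term, integration in the corresponding variable gives
\[
\int\cdots\omega'(Df)\,\omega\cdots=\int\cdots(\omega'f)\,\omega\cdots-\int\cdots\omega'(f\omega)\cdots,
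\]
where $f$ is absorbed into $\xi$ or $u$ at the ends of the word. These two words are shorter, and they have the degree of the original word.

\emph{Step 2. If a sum of reduced words vanishes on all paths from $x$ to $y$, then so does its part of each degree.} To a word attach the bundle $U_0\oplus\dots\oplus U_l$ with the form $-\sum\omega_j$, and take the direct sum over the words. We obtain a bundle $U$, a nilpotent $\alpha\in C(\End U)$, and $u$, $\xi$. By (\ref{chen}), the part of degree $j$ of our sum is the coefficient of $t^j$ in $\xi(\tau_{\alpha_t}(\gamma)u)$.

The vectors $\tau_\alpha(\gamma)u$, for all paths $\gamma$ starting at $x$, span a subbundle $M$ preserved by $D+\alpha$. By hypothesis $\xi(M_y)=0$. By Lemma \ref{rigid}(2), $M$ is preserved by every $D+\alpha_t$. Hence $\xi(\tau_{\alpha_t}(\gamma)u)=0$ for all $t$.

\emph{Step 3.} Let $\xi_j\in\cP_{j,y}^*$. Since $1\in\cP_{0,x}$, (\ref{chen}) and (\ref{degrees}) express the function $\gamma\mapsto\xi_j([\gamma])$ as a sum of reduced words of degree exactly $j$. So $\xi_j\in F^j$. Conversely, let $\sum\xi_j\in F^p$. By Step 1 it is also a sum of reduced words of degree $\ge p$. Step 2, applied to the difference of the two expressions, gives $\xi_j=0$ for $j<p$. Thus $F^p\cP_y^*=\bigoplus_{j\ge p}\cP_{j,y}^*$, and we pass to annihilators.
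\end{proof}

Conjugating the grading of $\bar\Lambda$ gives a second algebra grading $\Lambda=\bigoplus_q\Lambda^{(q)}$, with
\[
\bar F^{-q}=\bigoplus_{j\le q}\Lambda^{(j)} .
\]
We write $a=\sum a^{(q)}$. We do not assume that the two gradings are compatible. By Proposition \ref{grad} and Lemma \ref{residue}, the ideals $J$ and $K$, and hence all $W_{-l}$, are homogeneous for each of them.

\section{Illustration: Representations annihilated by $J^2$}\label{J2}

Let $(U,\eta)$ be a $\Lambda$-pair with $\rho_\eta(J^2)=0$. As in the proof of Proposition \ref{grad}, $\eta$ is strictly triangular with two blocks. So $\eta\wedge\eta=0$ and $\partial\eta=\dbar\eta=0$. In (\ref{chen}) only the terms $l=0,1$ remain, and the first vanishes on $J$. Extending the integral linearly to $\C\Gamma$, we obtain for $a\in J$
\begin{equation}\label{linear}
\rho_\eta(a_0)=-\int_a\eta^{0,1},\qquad\rho_\eta(a_1)=-\int_a\eta^{1,0},\qquad\rho_\eta(a_p)=0\quad(p\ge2).
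\end{equation}

\begin{lem}\label{two}
\begin{enumerate}
\item For $m\ge1$ we have $\Lambda_+^m=\bigoplus_{p\ge m}\Lambda_p$.
\item For $a\in J$ we have $a^{(0)}\equiv a_1$ and $a^{(1)}\equiv a_0$ modulo $W_{-2}=J^2+K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (\ref{linear}) for the module $\Lambda/J^2$, this quotient lives in degrees $0$ and $1$. A subalgebra which maps onto $\Lambda/J^2$ is all of $\Lambda$, since $J$ is nilpotent. So $\Lambda_0$ and $\Lambda_1$ generate $\Lambda$, and (1) follows.

(2) Let $(U,\eta)$ be the pair of the module $\Lambda/W_{-2}$. By Lemma \ref{residue}, $\eta^{1,0}$ is of the first kind. So is the conjugate of $\eta^{0,1}$. Hence $\bar\eta$ is admissible, and $(\bar U,\bar\eta)$ is the pair of the conjugate module. Applying (\ref{linear}) to this pair and to $\bar a$, and conjugating, we get
\[
\rho_\eta(a^{(0)})=-\int_a\eta^{1,0},\qquad\rho_\eta(a^{(1)})=-\int_a\eta^{0,1}.
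\]
Now compare with (\ref{linear}), and use $\ker\rho_\eta=W_{-2}$.
\end{proof}

For $s=1$ this already gives Theorem \ref{main}(1). In that case $\bar I=J\cap\bar F^0+K$. This ideal equals $\Lambda_+$ by Lemmas \ref{residue} and \ref{two}, and Proposition \ref{grad} applies.

\section{The general case}\label{general}

\begin{prop}\label{MHS}
On $\Gr^W_{-l}\Lambda$, the part of degree $p$ for the first grading equals the part of degree $l-p$ for the second. Consequently $(\Lambda,W,F,\bar F)$ is a complex mixed Hodge structure.
\end{prop}

\begin{proof}
Both gradings pass to the algebra $\Gr^W\Lambda$. Say that an element has bidegree $(p,q)$ if it is homogeneous of degree $p$ for the first and of degree $q$ for the second. By the definition of $W$, this algebra is generated by $\Lambda/J$, by $J/W_{-2}$, and by the image of $K$ in $\Gr^W_{-2}$.

The first of these has bidegree $(0,0)$. By Lemma \ref{two}, the second is spanned by elements of bidegrees $(1,0)$ and $(0,1)$. The third has degree $1$ for the first grading, because $K$ is generated by elements of $\Lambda_1$ and $\Lambda_+K+K\Lambda_+\subset W_{-3}$. By conjugation it has bidegree $(1,1)$.

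So $\Gr^W_{-l}$ is spanned by elements of bidegrees $(p,l-p)$, which is the first assertion. The second follows by Proposition \ref{F}.
\end{proof}

\begin{rem}\label{hain}
For trivial $\sigma$ this is the mixed Hodge structure of \cite{hain2}. Indeed, Hain's weight filtration is multiplicative, with $J\subset W_{-1}$ and $K\subset W_{-2}$, so it contains ours. His Hodge filtration on $\Lambda^*$ is defined by iterated integrals of $C^\infty$ logarithmic forms. These forms are admissible, so his Hodge filtration on $\Lambda$ contains ours. The identity is thus a bijective morphism of mixed Hodge structures, hence an isomorphism.
\end{rem}

\begin{prop}\label{key}
For $m\ge1$,
\[
\sum_{l\ge m}W_{-l}\cap\bar F^{m-l}=\bigoplus_{p\ge m}\Lambda_p=\bar I^m .
\]
Moreover $\bar I=\Lambda_+$ is the ideal generated by $J\cap\bar F^0$ and $K$.
\end{prop}

\begin{proof}
Let $\mathfrak a$ be the ideal generated by $J\cap\bar F^0$ and $K$, and let $G_m$ be the left-hand side. We show
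\[
G_m\subset\mathfrak a^m\subset\Lambda_+^m\subset G_m .
\]
Since $G_1=\bar I$, this and Lemma \ref{two}(1) prove the proposition.

For the first inclusion we use the second grading. The space $W_{-l}\cap\bar F^{m-l}$ is spanned by products of homogeneous elements of $J$, of weight $1$, and of $K$, of weight $2$, with total weight $\ge l$ and total degree $\le l-m$. A factor from $K$ has degree $\ge1$, by Lemma \ref{residue} for $\bar\Lambda$. So for every factor the weight exceeds the degree by at most $1$, and if it does exceed it, the factor lies in $J\cap\bar F^0$ or in $K$. The total excess is at least $m$. Hence at least $m$ factors lie in $\mathfrak a$.

For the second inclusion, we know that $K\subset\Lambda_+$. Let $(U,\eta)$ be the pair of the module $\Lambda/\Lambda_+$, and let $\rho_D$ be the monodromy of $D$ on $U$. By Proposition \ref{grad}, $\eta$ has type $(0,1)$. So $\bar\eta$ is of the first kind, and in particular admissible of type $(1,0)$. By (\ref{chen}), the matrix coefficients of $\bar\rho_\eta-\bar\rho_D$ lie in $F^1\bar\Lambda^*$. Hence $\rho_\eta=\rho_D$ on $\bar F^0$. As $\rho_D(J)=0$, we get $J\cap\bar F^0\subset\ker\rho_\eta=\Lambda_+$.

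For the third inclusion, let $a\in\Lambda_+^m\cap W_{-l}$. By Proposition \ref{MHS}, its class in $\Gr^W_{-l}$ is also the class of an element $a'\in W_{-l}\cap\bar F^{m-l}\subset G_m$. By the inclusions already proved, $a-a'\in\Lambda_+^m\cap W_{-l-1}$. Descending induction on $l$ gives $a\in G_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(U,\eta)$ be the pair of $(V,\nabla)$, so that $\theta=\eta^{1,0}$.

(1) This follows from Propositions \ref{grad} and \ref{key}.

(2) A module is annihilated by $\bar I^m$ if and only if it has a filtration of length $m$ whose graded pieces are annihilated by $\bar I=\Lambda_+$. Apply Proposition \ref{grad} to these pieces.

(3) The Higgs bundle $(E,0)$ belongs to the pair $(U,\eta^{0,1})$. By Proposition \ref{equiv}, it is isomorphic to a unitary flat bundle if and only if $\eta^{0,1}=0$, that is, if and only if $\rho(J_0)=0$. It remains to check that $I=\Lambda J_0\Lambda$.

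The space $J^l\cap F^{1-l}$ is spanned by products of $l$ homogeneous elements of $J$ of total degree less than $l$, for the first grading. In such a product one factor lies in $J_0$. Conversely, $\Lambda_p\subset J^p$ by Lemma \ref{two}(1), so
\[
\Lambda_pJ_0\Lambda_{p'}\subset J^{p+p'+1}\cap F^{-p-p'}\subset I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
In the notation of Remark \ref{simpson}, the Higgs field is $\theta_U+\eta^{1,0}$, and its block diagonal part is $\theta_U$. If it vanishes, then $\theta_U=0$. So $D$ preserves the harmonic metric, and $\sigma$ is unitary. For unitary $\sigma$, Simpson's Higgs bundle is the one of Proposition \ref{equiv}, and Theorem \ref{main}(1) applies with $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By Propositions \ref{F} and \ref{key} we have $F^{-p}\cap\bar I^p=\Lambda_p$. This gives the first assertion.

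Let $(\cP,\eta)$ be as in Section \ref{hodge}. By (\ref{degrees}), the operator $\nabla^{0,1}=\dbar+\eta^{0,1}$ has degree $0$, while $\nabla^{1,0}$ is the sum of $\partial$, of degree $0$, and $\eta^{1,0}$, of degree $1$. So the $F^{-p}\cP$ are holomorphic subbundles satisfying Griffiths transversality, and the grading gives an isomorphism
\[
(\Gr_F\cP,\Gr_F\nabla)\cong(\cP,\dbar+\eta).
\]
Right multiplication by $a\in\Lambda_p$ is an endomorphism of the flat bundle $\cP$, hence of the pair. It has degree $p$ at $x$, and being parallel it has degree $p$ everywhere. So the isomorphism is linear over $\Gr_F\Lambda\cong\Lambda$.

Finally, $(\cP,\eta)\otimes_\Lambda V_x$ is the cokernel of a morphism of pairs $\cP\otimes\Lambda\otimes V_x\to\cP\otimes V_x$. So it is a pair, with monodromy module $\Lambda\otimes_\Lambda V_x=V_x$. Its Higgs bundle $(\cP,\dbar+\eta)\otimes_\Lambda V_x$ is therefore $(E,\theta)$.
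\end{proof}

\begin{rem}\label{deligne}
Every mixed Hodge structure $H$ has Deligne's bigrading $H=\bigoplus H^{a,b}$, which is compatible with morphisms and tensor products (\cite[1.2.11]{de2}; see also \cite{pe}). It satisfies
\[
\bigoplus_{a\ge-m}H^{a,b}=F^{-m},\qquad\bigoplus_{a\le-m}H^{a,b}=\sum_lW_{-l}\cap\bar F^{m-l}.
\]
Hence Propositions \ref{F} and \ref{key} say that $\Lambda_p=\bigoplus_b\Lambda^{-p,b}$.
\end{rem}

For unipotent representations, this allows arbitrary singularities as well. We use Hain's theorem \cite{hain2} that, for every pointed complex algebraic variety $(S,x)$, the truncated group algebra $\Lambda'=\C\pi_1(S,x)/J^{s+1}$ is functorially an algebra in mixed Hodge structures, with $J/J^2=H_1(S)$ for $s\ge1$. Here $J$ is the augmentation ideal.

\begin{cor}
Let $S$ be an irreducible complex algebraic variety, and let $X\ni x$ be a smooth quasi-projective Zariski open subset. A $\Lambda'$-module has zero Higgs field on $X$ if and only if it is annihilated by $\sum_{l\ge1}W_{-l}\Lambda'\cap\bar F^{1-l}\Lambda'$.
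\end{cor}

\begin{proof}
Take a smooth proper hypercovering $S_\bullet\to S$ in which $S_0$ is a resolution containing $X$. The kernel of $H^1(S)\to H^1(S_0)$ is a subquotient of $H^0(S_1)$, and $H^1(S_0)\to H^1(X)$ is injective. So the cokernel of $H_1(X)\to H_1(S)$ has type $(0,0)$.

Grade $\Lambda'$ by $\Lambda'_p=\bigoplus_b(\Lambda')^{-p,b}$. It is generated in degrees $0$ and $1$, and the space in the statement is $\Lambda'_+$. By Remarks \ref{hain} and \ref{deligne}, the map $\Lambda\to\Lambda'$ is graded, where $\Lambda$ is formed with the trivial $\sigma$. In the quotient of $\Lambda'$ by the ideal generated by the image of $\Lambda_+$, the space $J/J^2$ has degree $0$. So the whole quotient has degree $0$, and this ideal is $\Lambda'_+$. Now apply Proposition \ref{grad}.
\end{proof}

We end by showing that both of our changes to the ideal of \cite{le} are necessary.

\begin{ex}\label{examples}
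(1) The ideal has to depend on $\sigma$. On an elliptic curve, $\C\Gamma$ is a ring of Laurent polynomials, and only its zero element is annihilated by all unitary characters. So no single ideal of $\C\Gamma$ cuts out the representations with zero Higgs field, even among those with unitary semisimplification.

(2) The filtration $W$ in (\ref{Ibar}) cannot be replaced by the powers of $J$. Let $X=\C^*$ and let $\sigma$ be trivial. Then $\Lambda=\C[N]/(N^{s+1})$, where $N$ is the logarithm of a generator of $\Gamma$ and has type $(-1,-1)$. Thus $J^l\cap\bar F^{1-l}=0$ for all $l$. But for a nilpotent matrix $R\ne0$ the connection $d+R\,dz/z$ has the non-zero Higgs field $R\,dz/z$. Formula (\ref{Ibar}) gives the correct ideal $\bar I=J$.
\end{ex}

\end{document}
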